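\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title[A direct proof of the surgery theorem]{A direct proof of the surgery theorem for generalized complex 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavalcanti and Gualtieri that the multiplicity zero logarithmic transform of a symplectic 4-manifold, along a symplectic 2-torus with trivial normal bundle, is generalized complex. The structure is the exponential of one explicit 2-form, written in arbitrary tubular coordinates. Neither a symplectic neighbourhood theorem nor a gluing symplectomorphism is needed. The original statement ends with a formula for the fundamental group; we show that this formula is false in general and prove a corrected one.
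\end{abstract}

\maketitle

\section*{Introduction}

Complex and symplectic structures are the two extreme cases of the generalized complex structures of Hitchin \cite{Hi03} and Gualtieri \cite{Gu03}. The first generalized complex manifold carrying neither classical structure, $3\C P^2\#19\overline{\C P^2}$, was found by Cavalcanti and Gualtieri. It comes from their surgery theorem \cite[Theorem 3.1]{CG07}, which trades a symplectic torus $T$ in a symplectic 4-manifold $(M,\sigma)$ for a torus along which the type jumps. In this paper we give a simpler proof of that theorem.

The original argument puts $\sigma$ in normal form near $T$ by Weinstein's neighbourhood theorem \cite{We71}, finds a symplectomorphism between this normal form and part of a type-changing model, and then extends the $B$-field of the model. The later version in \cite[Section 4]{CG09} and the extension to all multiplicities by Goto and Hayano \cite{GH16} also start from the normal form, and so rest on Moser's isotopy argument. Cavalcanti and Klaasse \cite{CK18} take another route. They adapt Thurston's construction of symplectic forms \cite{Th76} to Lie algebroids, and obtain generalized complex structures on manifolds equipped with a global boundary Lefschetz fibration.

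We dispense with the normal form and with the symplectomorphism. In any tubular coordinates we write down a complex 2-form $\Omega$ with constant coefficients in $\log r$ and the three angles, and interpolate linearly between $\Omega$ and $i\sigma$:
\[
\Theta=f\,\Omega+i(1-f)\,\sigma-i\,df\wedge\alpha .
\]
Here $f$ is a cut-off function, and the last term keeps $\Im\Theta$ closed. Then $e^{\Theta}$ is the required structure. The only inputs are the spinor description of generalized complex structures, the equality $H^2(D^2\times T^2,\R)=\R$, and compactness. The local model, and the idea of producing the 3-form by cutting off its real part, are taken from \cite{CG07}. Nondegeneracy follows from Thurston's device of adding a large multiple of an area form on the base, which \cite{CK18} had already brought into this subject. What we add is the observation that, applied on a punctured disc, this device reduces the whole surgery to the formula above.

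One part of the original statement cannot be proved. Its last sentence (we quote the arXiv version) says that the surgered manifold has fundamental group $\Z_k$ when $M$ is simply connected and $[T]$ is $k$ times a primitive class. This fails for a regular fibre of a Dolgachev surface, whatever framing is used. All the other assertions are proved in full in Section~\ref{sec:surgery}. Section~\ref{sec:pi1} gives the counterexample and the correct statement.

\section{Generalized complex structures}\label{sec:gcs}

We work throughout with differential forms, on which $T_\C M\oplus T^*_\C M$ acts by $(X+\xi)\cdot\rho=i_X\rho+\xi\wedge\rho$. Let $H$ be a real closed 3-form on a manifold $M$ of dimension $2n$. By \cite{Gu03}, a \emph{generalized complex structure} integrable with respect to $H$ is the same as a smooth line bundle $K\subset\wedge^\bullet T^*_\C M$ with two properties.
\begin{enumerate}
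\item[(a)] Each fibre of $K$ is spanned by a form $e^{B+i\omega}\wedge\gamma$, where $B$ and $\omega$ are real 2-forms, $\gamma$ is a decomposable complex form of some degree $l$, and $\gamma\wedge\bar\gamma\wedge\omega^{n-l}\neq0$.
\item[(b)] Near each point, $K$ has a generator $\rho$ such that $d\rho+H\wedge\rho=v\cdot\rho$ for some smooth section $v$ of $T_\C M\oplus T^*_\C M$.
\end{enumerate}
The integer $l$ is the \emph{type} at the point in question. Two examples will be used.

\begin{example}\label{ex:zero}
Let $\Theta$ be a complex 2-form with $\Im\Theta$ nondegenerate and $d\Theta=-H$. Then $e^\Theta$ satisfies (a) with $\gamma=1$ and (b) with $v=0$, so it defines a structure of type $0$. A symplectic form $\sigma$ is the case $\Theta=i\sigma$, $H=0$.
\end{example}

\begin{example}[The local model of \cite{CG07}]\label{ex:model}
On a complex surface with local holomorphic coordinates $(w,\zeta)$, let
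\[
\rho=w+dw\wedge d\zeta .
\]
Where $w\neq0$ we have $\rho=w\,e^{\Omega}$ with $\Omega=d\log w\wedge d\zeta$, and the imaginary part of the nowhere zero $(2,0)$-form $\Omega$ is nondegenerate. Where $w=0$, (a) holds with $\gamma=dw\wedge d\zeta$. Finally $d\rho=dw=-\del_\zeta\cdot\rho$. So $\rho$ defines a structure with $H=0$, of type $2$ on $\{w=0\}$ and type $0$ elsewhere.
\end{example}

\section{The surgery}\label{sec:surgery}

Let $T$ be a symplectic 2-torus with trivial normal bundle in a symplectic 4-manifold $(M,\sigma)$. Fix \emph{any} closed tubular neighbourhood $U\cong D^2\times T^2$, with $T=\{0\}\times T^2$ and coordinates $(re^{2\pi i\theta_1},\theta_2,\theta_3)$, where $r\leq 1$ and $\theta_j\in\R/\Z$. Take a second copy $V$ of $D^2\times T^2$, with central torus $\tilde T$. The manifold to be studied is the multiplicity zero \emph{$C^\infty$ logarithmic transform} \cite{GM93}
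\[
\tilde M=(M\setminus\operatorname{int}U)\cup_\psi V,\qquad
\psi:\del V\to\del U,\quad
\psi(\phi_1,\phi_2,\phi_3)=(\phi_3,\phi_2,-\phi_1).
\]
The map $\psi$ preserves the $\theta_2$-circle, which we call $C$.

Reversing $\theta_1$ or $\theta_2$ does not alter $\tilde M$, since the corresponding reflections of $\del V$ extend over $V$. We may therefore assume that $\sigma(\del_{\theta_2},\del_{\theta_3})>0$ along $T$, and that $dr\wedge d\theta_1\wedge d\theta_2\wedge d\theta_3$ is positive for the orientation $\sigma^2$.

For any $N>0$, the coordinates
\begin{equation}\label{eq:chart}
(w,\theta_2,\theta_1),\qquad w=r^{2\pi N}e^{-2\pi i\theta_3},
\end{equation}
identify $U\setminus T$ with $V\setminus\tilde T$, and on the boundary this identification is $\psi^{-1}$. Thus $\tilde M$ is $M\setminus T$ with the torus $\tilde T=\{w=0\}$ added in the chart \eqref{eq:chart}. The value of $N$ affects only the collar along which $V$ is attached, and not the diffeomorphism type.

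\begin{theorem}[Cavalcanti--Gualtieri]\label{t:surgery}
The manifold $\tilde M$ carries a generalized complex structure which has type $2$ along the torus $\tilde T$, has type $0$ elsewhere, and is given by $\sigma$ outside $V$. It is integrable with respect to a closed 3-form $H$, supported in $V$, whose class is Poincar\'e dual to $C$.
\end{theorem}

\begin{proof}
Put $A=\int_T\sigma>0$, $\sigma_0=A\,d\theta_2\wedge d\theta_3$ and $\beta=d\log r\wedge d\theta_1$. Integration over $T$ identifies $H^2(U,\R)$ with $\R$, so $\sigma=\sigma_0+d\alpha$ for a real 1-form $\alpha$ on $U$. Choose $0<\delta<1$ such that $\sigma(\del_{\theta_2},\del_{\theta_3})>0$ for $r\leq\delta$. Choose a smooth function $f(r)$ with values in $[0,1]$, equal to $1$ for $r\leq\delta/2$ and to $0$ for $r\geq\delta$. On $U\setminus T$ define
\begin{equation}\label{eq:theta}
\begin{aligned}
\Omega&=(N\,d\log r-i\,d\theta_3)\wedge(A\,d\theta_2+i\,d\theta_1),\\
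\Theta&=f\,\Omega+i(1-f)\,\sigma-i\,df\wedge\alpha,
\end{aligned}
\end{equation}
and extend $\Theta$ to $M\setminus T$ by $i\sigma$. We claim that $e^\Theta$ defines the required structure when $N$ is large.

\smallskip
\emph{Integrability.} Expanding \eqref{eq:theta} gives
\[
\Re\Theta=f\,(NA\,d\log r\wedge d\theta_2-d\theta_1\wedge d\theta_3),\qquad
\Im\Theta=\tau+Nf\beta,
\]
where $\tau=f\sigma_0+(1-f)\sigma-df\wedge\alpha=\sigma-d(f\alpha)$. Since $df\wedge dr=0$, the form $\Im\Theta$ is closed, and $d\Theta=-H$ with
\[
H=df\wedge d\theta_1\wedge d\theta_3 .
\]
This is a real closed form supported in the shell $S=\{\delta/2\leq r\leq\delta\}$, so it is smooth on $\tilde M$.

\smallskip
\emph{Nondegeneracy.} For $r\geq\delta$ we have $\Im\Theta=\sigma$. For $0<r\leq\delta$,
\[
(\Im\Theta)^2=\tau^2+2Nf\,\beta\wedge\tau,\qquad
\beta\wedge\tau=\beta\wedge\bigl(f\sigma_0+(1-f)\sigma\bigr)>0,
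\]
because $\sigma_0$ and $\sigma$ are both positive on $(\del_{\theta_2},\del_{\theta_3})$. For $r\leq\delta/2$ we have $f=1$ and $\tau^2=\sigma_0^2=0$, so the sum is positive. On $S$ it can fail to be positive only on the compact set $Z\subset S$ where $\tau^2\leq0$, which does not depend on $N$. A zero of $f$ is a minimum, so $df=0$ and $\tau=\sigma$ there. Hence $f>0$ on $Z$, and the sum is positive on $Z$ too once $N$ is large. Fix such an $N$. By Example~\ref{ex:zero}, $e^\Theta$ defines a structure of type $0$ on $M\setminus T=\tilde M\setminus\tilde T$.

\smallskip
\emph{Extension.} The function $w$ of \eqref{eq:chart} and $\zeta=(A\theta_2+i\theta_1)/2\pi$ are complex coordinates on $V$, the latter defined up to translation, and $\Omega=d\log w\wedge d\zeta$. For $r<\delta/2$ we have $H=0$ and $\Theta=\Omega$, so
\[
w\,e^{\Theta}=w+dw\wedge d\zeta .
\]
By Example~\ref{ex:model}, the line spanned by $e^\Theta$ extends across $\tilde T$ as a generalized complex structure, of type $2$ along $\tilde T$.

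\smallskip
\emph{The class of $H$.} Let $\eta$ be a closed 1-form on $\tilde M$. On $U\setminus T$ it equals $\sum c_j\,d\theta_j$ plus an exact form, with constants $c_j$ and $c_2=\int_C\eta$. By Stokes' theorem the exact form contributes nothing to $\int H\wedge\eta$. Therefore
\[
\int_{\tilde M}H\wedge\eta=-c_2\int_0^1f'(r)\,dr=\int_C\eta,
\]
which says that $[H]$ is Poincar\'e dual to $C$.
\end{proof}

\begin{corollary}
The transform of $M$ along finitely many disjoint symplectic 2-tori with trivial normal bundles is generalized complex, with one type-changing torus for each of them.
\end{corollary}

\begin{proof}
Use \eqref{eq:theta} in disjoint tubular neighbourhoods, and $i\sigma$ elsewhere.
\end{proof}

Note that the large constant $N$ is absorbed by the exponent in \eqref{eq:chart}. This is why $\sigma$ need not be rescaled, and why $H$ depends on neither $N$ nor the area of $T$.

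\section{The fundamental group}\label{sec:pi1}

We turn to the last sentence of \cite[Theorem 3.1]{CG07}. Assume that $M$ is connected, and write $\mu$ and $\lambda$ for the $\theta_1$-circle and the $\theta_3$-circle in $\del U$.

\begin{proposition}\label{p:pi1}
The group $\pi_1(\tilde M)$ is the quotient of $\pi_1(M\setminus T)$ by the normal closure of $\lambda$. Suppose that $M$ is simply connected and that $[T]\in H^2(M,\Z)$ is $k\geq1$ times a primitive class. Then:
\begin{enumerate}
\item $H_1(M\setminus T,\Z)\cong\Z_k$, generated by $\mu$;
\item $H_1(\tilde M,\Z)\cong\Z_k$ if and only if $\lambda$ is null-homologous in $M\setminus T$, and this can always be arranged by the choice of the framing $U\cong D^2\times T^2$;
\item for such a framing, $\pi_1(\tilde M)\cong\Z_k$ if and only if $\pi_1(\tilde M)$ is abelian, which is so whenever $\pi_1(M\setminus T)$ is abelian.
\end{enumerate}
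\end{proposition}

\begin{proof}
The piece $V$ is built from $\del V$ by attaching one 2-cell, along the $\phi_1$-circle, and cells of higher dimension. Since $\psi$ takes this circle to $\lambda^{-1}$, the first assertion is van Kampen's theorem.

For (1), consider the exact sequence with integer coefficients
\[
H_2(M)\longrightarrow H_2(M,M\setminus T)\longrightarrow H_1(M\setminus T)\longrightarrow H_1(M)=0 .
\]
By the Thom isomorphism the second group is $\Z$, generated by a normal disc with boundary $\mu$, and the first map is evaluation of $[T]$. As $H^2(M,\Z)=\operatorname{Hom}(H_2(M),\Z)$, the image of this map is $k\Z$.

It follows that $\lambda=j\mu$ in $H_1(M\setminus T)$ for some $j$, and that $H_1(\tilde M)\cong\Z_k/(j)$. Replacing the coordinate $\theta_1$ by $\theta_1+j\theta_3$ replaces $\lambda$ by $\lambda-j\mu$. This proves (2), and (3) follows.
\end{proof}

The argument indicated in \cite{CG07} appeals to spheres representing the classes of $H_2(M)$. A sphere with intersection number $k$ with $T$ gives a relation among conjugates of $\mu$. This relation becomes $\mu^k=1$ after abelianizing, but it need not do so before. The next example shows that the extra hypothesis in (3) cannot be dropped.

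\begin{example}\label{ex:dolgachev}
Let $M$ be the Dolgachev surface $E(1)_{2,3}$. It is a simply connected K\"ahler surface, with an elliptic fibration $p:M\to\C P^1$ whose fibres are connected and which has two multiple fibres, supported on smooth tori, of multiplicities $2$ and $3$; see \cite{Do81} and \cite[Section 3.3]{GS99}. Let $T=p^{-1}(\infty)$ be a regular fibre. It is symplectic with trivial normal bundle, and $[T]$ is $k$ times a primitive class for some $k\geq1$. We show that $\pi_1(\tilde M)\not\cong\Z_k$ for \emph{every} framing.

Remove $T$ and the two multiple fibres. As the fibres are connected, $p$ maps the fundamental group of what remains onto that of the twice punctured plane. The latter is free on loops $a,b$ around the punctures, with $ab$ a loop around $\infty$. The meridians of the multiple fibres map to conjugates of $a^2$ and $b^3$. Putting these fibres back, we get a surjection
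\[
h:\pi_1(M\setminus T)\longrightarrow G=\langle a,b\mid a^2=b^3=1\rangle .
\]
The loop $\lambda$ can be pushed arbitrarily close to $T$, so $h(\lambda)$ is conjugate to $(ab)^m$ for some integer $m$.

Suppose that $\pi_1(\tilde M)\cong\Z_k$. By Proposition~\ref{p:pi1}, $\lambda$ is null-homologous in $M\setminus T$. Since $ab$ has order $6$ in the abelianization of $G$, it follows that $6$ divides $m$. Now map $G$ onto the symmetric group $S_3$ by sending $a$ to a transposition and $b$ to a 3-cycle. Then $ab$ goes to a transposition, so $h(\lambda)$ goes to the identity. Hence $\pi_1(\tilde M)$ surjects onto $S_3$, a contradiction.

For the framing given by the fibration we have $m=0$, and $\pi_1(\tilde M)$ even surjects onto the infinite group $G=\Z_2*\Z_3$.
\end{example}

\section{Examples}\label{sec:examples}

We close by recovering the two applications given in \cite{CG07}. Neither involves the formula for the fundamental group.

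\begin{example}
Let $M=\Sigma\times T^2$ with a product symplectic form, and let $T$ be a fibre of the projection to $\Sigma$. With the product framing, the circle $C$ splits off as a factor of $\tilde M$. If $\Sigma=S^2$, the other factor is a union of two solid tori, whose meridians are the $\theta_1$-circle and the $\theta_3$-circle, so it is $S^3$. Theorem~\ref{t:surgery} thus gives a type-changing structure on $S^3\times S^1$ with $\int_{S^3}H=\pm1$.
\end{example}

\begin{example}
Let $M$ be an elliptic $K3$ surface with a K\"ahler form, and let $T$ be a regular fibre, framed by the fibration. By Gompf and Mrowka \cite{GM93}, the multiplicity zero transform $\tilde M$ is diffeomorphic to $3\C P^2\#19\overline{\C P^2}$. Theorem~\ref{t:surgery} makes it generalized complex. Moreover $H^3(\tilde M,\R)=0$, so $H=dB$ for a real 2-form $B$, and multiplying the line bundle by $e^B$ gives a structure integrable with respect to the zero 3-form.

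With either orientation, $\tilde M$ is a connected sum of two manifolds with $b_+>0$, so its Seiberg--Witten invariants vanish \cite{Wi94}. A closed symplectic 4-manifold with $b_+>1$ has a nonzero invariant \cite{Ta94}, so $\tilde M$ is not symplectic. Nor is it complex: a compact complex surface with even $b_1$ deforms to an algebraic surface \cite{Ko64}, and its underlying manifold is therefore symplectic.
\end{example}

\begin{thebibliography}{99}

\bibitem{CG07} G.~R. Cavalcanti and M.~Gualtieri, \emph{A surgery for generalized complex structures on 4-manifolds}, J. Differential Geom. \textbf{76} (2007), 35--43; arXiv:math/0602333.

\bibitem{CG09} G.~R. Cavalcanti and M.~Gualtieri, \emph{Blow-up of generalized complex 4-manifolds}, J. Topol. \textbf{2} (2009), 840--864; arXiv:0806.0872.

\bibitem{CK18} G.~R. Cavalcanti and R.~L. Klaasse, \emph{Fibrations and stable generalized complex structures}, Proc. Lond. Math. Soc. \textbf{117} (2018); arXiv:1703.03798.

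\bibitem{Do81} I.~Dolgachev, \emph{Algebraic surfaces with $q=p_g=0$}, in: Algebraic Surfaces (C.I.M.E. 1977), Liguori, Naples, 1981.

\bibitem{GM93} R.~E. Gompf and T.~S. Mrowka, \emph{Irreducible 4-manifolds need not be complex}, Ann. of Math. \textbf{138} (1993), 61--111.

\bibitem{GS99} R.~E. Gompf and A.~I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{GH16} R.~Goto and K.~Hayano, \emph{$C^\infty$-logarithmic transformations and generalized complex structures}, J. Symplectic Geom. \textbf{14} (2016); arXiv:1305.4001.

\bibitem{Gu03} M.~Gualtieri, \emph{Generalized complex geometry}, D.Phil. thesis, Oxford, 2003; arXiv:math/0401221.

\bibitem{Hi03} N.~Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{Ko64} K.~Kodaira, \emph{On the structure of compact complex analytic surfaces, I}, Amer. J. Math. \textbf{86} (1964), 751--798.

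\bibitem{Ta94} C.~H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Th76} W.~P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{We71} A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.

\bibitem{Wi94} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
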